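\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bj}{{\bf j}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Vol}{\operatorname{Vol}}

\title{A short proof of the lower bound for the discrepancy\\
of shifted $(t,s)$ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Levin's lower bound for the discrepancy of digitally shifted nets and
sequences by estimating one alternating sum. The proof needs no admissibility
condition, so it applies to every $(t,m,s)$ net and every $(t,s)$ sequence.

\medskip\noindent{\bf R\'esum\'e.}
Une somme altern\'ee donne la minoration de Levin pour la discr\'epance des
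r\'eseaux et des suites d\'ecal\'es, sans hypoth\`ese d'admissibilit\'e.
\end{abstract}

\section{Introduction}

For $N$ points $\cP=(\bx_n)_{0\le n<N}$ of $[0,1)^s$ and a box $J$, put
\[
 \Delta(\cP,J)=\#\{n \mid \bx_n\in J\}-N\Vol(J),\qquad
 D^*(\cP)=\frac1N\sup_{0<\gamma_1,\dots,\gamma_s\le1}
 \Big|\Delta\Big(\cP,\prod_{i=1}^s[0,\gamma_i)\Big)\Big| .
\]
The number $D^*(\cP)$ is the \emph{star discrepancy} of $\cP$. A classical
conjecture \cite[p.~32]{Ni} asserts that every infinite sequence satisfies
\[
 \limsup_{N\to\infty}\,N(\ln N)^{-s}D^*((\bx_n)_{0\le n<N})>0 .
\]
For $s=1$ this is Schmidt's theorem \cite{Sc}.

Fix integers $b\ge2$ and $t\ge0$. An \emph{elementary interval} is a product of
intervals $[ub^{-r},(u+1)b^{-r})\subseteq[0,1)$ with integers $u,r\ge0$.

\begin{definition}
Let $m\ge t$. A family $\cP$ of $b^m$ points of $[0,1)^s$ is a
{\sf $(t,m,s)$ net} in base $b$ if $\Delta(\cP,J)=0$ for all elementary
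intervals $J$ with $\Vol(J)\ge b^{t-m}$.
\end{definition}

Let $[x]_m$ denote the base $b$ expansion of $x$ cut off after $m$ digits, and
let $E_m=\{0,b^{-m},\dots,1-b^{-m}\}$. Expansions are the usual ones; the remark
at the end covers those ending in an infinite run of the digit $b-1$.

\begin{definition}
A sequence $(\bx_n)_{n\ge0}$ is a {\sf $(t,s)$ sequence} in base $b$ if
$([\bx_n]_m)_{kb^m\le n<(k+1)b^m}$ is a $(t,m,s)$ net whenever $k\ge0$ and
$m\ge t$.
\end{definition}

The symbols $\oplus$ and $\ominus$ denote digitwise addition and subtraction
modulo $b$, for integers and, coordinate by coordinate, for points. The
\emph{digital shift} $\bx\mapsto\bx\oplus\bw$ with $\bw\in E_m^s$ permutes the
elementary intervals of each shape. It therefore takes $(t,m,s)$ nets to
$(t,m,s)$ nets.

The next definition is needed only to state Levin's theorem. Put
$\|x\|_b=b^{-k}$ if the first nonzero digit of $x$ is the $k$th, and $\|0\|_b=0$.

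\begin{definition}
A net $(\bx_n)_{0\le n<b^m}$ is {\sf $d$-admissible} if
$\prod_{i=1}^s\|x_n^{(i)}\ominus x_k^{(i)}\|_b>b^{-m-d}$ for all $n\ne k$.
\end{definition}

Every $(t,s)$ sequence has $ND^*=O((\ln N)^s)$ \cite[p.~60]{Ni}. Levin
\cite{Le1} showed that suitable digital shifts attain this order, provided that
the sequence satisfies an admissibility condition analogous to Definition~3. He
cuts a box into \emph{disjoint} elementary intervals, uses admissibility to show
that the small ones are empty, and counts them. For Niederreiter sequences he
deduces admissibility from a theorem of Tezuka \cite{Te}. In \cite{Le2} he
treats all shifts of several explicit constructions, a question not considered
here. Kaltenb\"ock and Stockinger \cite{KS} give a more accessible account of the
same argument for $t=0$. They also note that nets with $t>0$ need not be
admissible for any $d$. For arbitrary point sets with $s\ge3$, Skriganov
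\cite{Sk} finds a dyadic shift with $ND^*\ge c_s(\ln N)^{s/2}$.

We write the box instead as an alternating sum of \emph{nested} elementary
intervals. The point counts then decrease automatically, and we only need the
intervals to be nonempty, which the shift ensures. This removes the use of
admissibility, its verification for Niederreiter sequences, and the enumeration
of empty intervals. The idea of shifting one point to a corner with periodic
digits is Levin's. Signed decompositions of boxes were used for upper bounds by
Atanassov \cite{At}, and for $(t,s)$ sequences by Faure, Lemieux and Wang
\cite{FLW}.

\begin{theorem}
Let $s\ge2$, and let $(\bx_n)_{0\le n<b^m}$ be any $(t,m,s)$ net in base $b$. Then
\[
 \max_{\bw\in E_m^s}b^mD^*((\bx_n\oplus\bw)_{0\le n<b^m})
 \ge\frac14\Big(\frac{m-t}{(t+2)(s-1)}\Big)^{s-1}-\frac14 .
\]
\end{theorem}

\begin{theorem}
Let $s\ge1$, $m\ge t$, and let $(\bx_n)_{n\ge0}$ be any $(t,s)$ sequence in base
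$b$. Then
\[
 \min_{0\le Q<b^m}\ \max_{1\le N\le b^m,\ \bw\in E_m^s}
 ND^*((\bx_{n\oplus Q}\oplus\bw)_{0\le n<N})
 \ge\frac14\Big(\frac{m-t}{(t+2)s}\Big)^{s}-\frac14 .
\]
\end{theorem}

These bounds contain Theorems 1, 2 and 3 of \cite{Le1}, with the same constants
and ranges of $m$. They are parts (i), (ii) and (iii) below, except that Levin
assumes admissibility in (ii).

\begin{theorem}
Let $d\ge1$ be an integer and $K_{d,t,s}=4(d+t)(s-1)^2$.

{\rm(i)} If $s\ge2$ and $m\ge9(d+t)(s-1)^2$, every $d$-admissible $(t,m,s)$ net
satisfies
\[
 \max_{\bw\in E_m^s}b^mD^*((\bx_n\oplus\bw)_{0\le n<b^m})
 \ge b^{-d}K_{d,t,s}^{-s+1}m^{s-1}.
\]

{\rm(ii)} If $s\ge1$ and $m\ge9(d+t)s^2$, every $(t,s)$ sequence satisfies
\[
 1+\min_{0\le Q<b^m}\ \max_{1\le N\le b^m,\ \bw\in E_m^s}
 ND^*((\bx_{n\oplus Q}\oplus\bw)_{0\le n<N})\ge b^{-d}K_{d,t,s+1}^{-s}m^s .
\]

{\rm(iii)} In particular, {\rm(ii)} applies, with $d=e_0$ and $t=e_0-s$, to a
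generalized Niederreiter sequence whose generating polynomials $p_1,\dots,p_s$
have total degree $e_0$.
\end{theorem}

\section{Proof}

\begin{lemma}
Let $s\ge2$, and let $\cP$ be a $(t,m,s)$ net in base $b$. There are a shift
$\bw\in E_m^{s-1}\times\{0\}$ and a box $J=[0,\gamma)^{s-1}\times[0,N/b^m)$, with
$0<\gamma\le1$ and an integer $1\le N\le b^m$, such that
\[
 |\Delta(\cP\oplus\bw,J)|\ge\frac14\Big(\frac{m-t}{(t+2)(s-1)}\Big)^{s-1}-\frac14 .
\]
\end{lemma}

\begin{proof}
Write $m-t=(t+2)h+a$ with integers $h\ge0$ and $0\le a<t+2$. Put $B=b^{t+2}$ and
$q=\lfloor h/(s-1)\rfloor$.

\emph{The box.} Let $\sigma_{-1}=0$ and $\sigma_j=1-B^{-1}+\dots+(-B)^{-j}$ for
$j\ge0$. Let $I_j$ be the half-open interval between $\sigma_{j-1}$ and
$\sigma_j$, so that
\[
 I_0=[0,1),\qquad I_1=[1-B^{-1},1),\qquad I_2=[1-B^{-1},1-B^{-1}+B^{-2}),\qquad\dots
\]
Then $I_j$ is elementary of length $B^{-j}$, we have
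$I_0\supset I_1\supset\cdots$, and
${\bf1}_{[0,\sigma_k)}=\sum_{j=0}^k(-1)^j{\bf1}_{I_j}$. Take
\[
 J=[0,\sigma_q)^{s-1}\times[0,b^{-a}\sigma_h).
\]
This box has the required form, since $b^{-a}\sigma_h$ is a multiple of
$b^{-a}B^{-h}=b^{t-m}$. For $\bj\in\{0,\dots,q\}^{s-1}$ and $0\le k\le h$, put
$|\bj|=j_1+\dots+j_{s-1}$ and
$R_{\bj,k}=I_{j_1}\times\dots\times I_{j_{s-1}}\times b^{-a}I_k$. These are
elementary intervals, and
\begin{equation}\label{split}
 {\bf1}_J=\sum_{\bj}\sum_{k=0}^h(-1)^{|\bj|+k}\,{\bf1}_{R_{\bj,k}},\qquad
 b^m\Vol(R_{\bj,k})=b^tB^{\,h-|\bj|-k}.
\end{equation}

\emph{The shift.} The elementary interval $[0,1)^{s-1}\times b^{-a}I_h$ has
volume $b^{t-m}$, so it contains a point $\bz$ of $\cP$. Membership of $I_q$
depends only on the first $(t+2)q\le m$ digits. Hence we can choose
$\bw\in E_m^{s-1}\times\{0\}$ with $\bz\oplus\bw\in I_q^{s-1}\times b^{-a}I_h$.
This point of the net $\cP\oplus\bw$ lies in every $R_{\bj,k}$.

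\emph{The estimate.} Fix $\bj$ and put $\ell=|\bj|\le h$. For $k\le h-\ell$, the
net property gives $\Delta(\cP\oplus\bw,R_{\bj,k})=0$. The other values of $k$
are $h-\ell+i$ with $1\le i\le\ell$. Let $c_i$ be the number of points of
$\cP\oplus\bw$ in $R_{\bj,h-\ell+i}$. These intervals are nested and contain
$\bz\oplus\bw$, so $c_1\ge\dots\ge c_\ell\ge1$. By \eqref{split}, the
contribution of $\bj$ to $(-1)^{h+1}\Delta(\cP\oplus\bw,J)$ is
\[
 (c_1-c_2+\dots\pm c_\ell)-b^t(B^{-1}-B^{-2}+\dots\pm B^{-\ell}),
\]
which is $0$ when $\ell=0$. The first bracket is nonnegative, and it is at least
$c_\ell\ge1$ when $\ell$ is odd. The subtracted term is at most $b^t/B\le1/4$.

There are $M=(q+1)^{s-1}$ vectors $\bj$. At least $(M-1)/2$ of them have odd
$|\bj|$, because $\sum_{\bj}(-1)^{|\bj|}=\big(\sum_{j=0}^q(-1)^j\big)^{s-1}\le1$.
Therefore
\[
 (-1)^{h+1}\Delta(\cP\oplus\bw,J)\ge\frac{M-1}2-\frac{M-1}4=\frac{M-1}4 .
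\]
Since $q+1\ge(h+1)/(s-1)>(m-t)/((t+2)(s-1))$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Use the shift and the box given by Lemma 1.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Fix $Q$. We check, as in \cite[Lemma 4.38]{DP}, that
$\cP=(\bx_{n\oplus Q},n/b^m)_{0\le n<b^m}$ is a $(t,m,s+1)$ net. Let $R\times I$
be an elementary interval of volume at least $b^{t-m}$, where $I$ has length
$b^{r-m}$. Then $\Vol(R)\ge b^{t-r}$, and so $r\ge t$. The $n$ with $n/b^m\in I$
form a block $kb^r\le n<(k+1)b^r$, which $n\mapsto n\oplus Q$ maps onto another
such block. By Definition~2, $R\times I$ contains $b^r\Vol(R)=b^m\Vol(R\times I)$
points of $\cP$, as required.

Now apply Lemma 1 in dimension $s+1$. The shift it gives has the form $(\bw,0)$
with $\bw\in E_m^s$, and
\[
 \Delta\big(\cP\oplus(\bw,0),\,[0,\gamma)^s\times[0,N/b^m)\big)
 =\Delta\big((\bx_{n\oplus Q}\oplus\bw)_{0\le n<N},\,[0,\gamma)^s\big).\qedhere
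\]
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $r=s-1$ in (i) and $r=s$ in (ii), and put $X=m/(4(d+t)r^2)\ge1$. The claimed
lower bound is $b^{-d}X^r$ in both cases. Since $m\ge2(t+1)$,
\[
 \frac{m-t}{(t+2)r}\ge\frac m{2(t+1)r}\ge2X .
\]
So Theorems 1 and 2 give the lower bound $X^r/2-1/4$. As $b^{-d}\le1/2$, this
proves (ii).

If $d\ge2$, then $X^r/2-1/4\ge X^r/4\ge b^{-d}X^r$, which proves (i) for every
net. For $d=1$, part (i) is vacuous (see also \cite[Lemma 2.1]{KS}). Indeed, two
of the $b^m$ points share the first $m-1$ digits of their first coordinate, and
for this pair the product in Definition~3 is at most $b^{-m-(s-1)}\le b^{-m-1}$.

Finally, a generalized Niederreiter sequence is an $(e_0-s,s)$ sequence
\cite[p.~266]{DP}, so (iii) is a case of (ii).
\end{proof}

\noindent{\bf Remark.}
Digital constructions may prescribe expansions that end in an infinite run of the
digit $b-1$. In that case, apply the proofs to the truncated points $[\bx_n]_m$.
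If $q=0$ there is nothing to prove. Otherwise the box used has its corner in
$E_m^s$, and the number of shifted truncated points in it lies between the
numbers of shifted untruncated points in the box and in its closure. The star
discrepancy bounds the error of both counts, so the theorems hold unchanged.

\end{document}
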